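\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\operatorname{pr}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
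\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Factors of a generic action]{On the factors of a generic action of an amenable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner, Thouvenot and Weiss proved that the generic measure preserving transformation is a relatively weakly mixing extension of a proper nontrivial factor. We determine all the countably infinite amenable groups whose generic action has this property. They are the groups having a unitary representation with finite kernel which is rigid along a sequence of finite conjugacy classes. For these groups the property holds for every nontrivial factor of the generic action as well. For the remaining amenable groups, every nontrivial factor of the generic action is its quotient by a finite normal subgroup. For $\Z$, and for many other groups, amenable or not, the relatively weakly mixing factors form a dense $G_\del$ set in the space of all factors of the generic action.
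\end{abstract}

\keywords{relative weak mixing, generic actions, amenable groups, factors, self-joinings, FC-center}
\subjclass[2020]{37A15, 37A25, 37A05}

\maketitle
\tableofcontents

\section*{Introduction}

In answer to a question of Ryzhikov, Glasner, Thouvenot and Weiss \cite[Section 2]{GTW} showed that the generic transformation is relatively weakly mixing over some proper nontrivial factor. In this paper we ask how many such factors there are, and for which acting groups the theorem is true.

Let $G$ be a countably infinite group and $(X,\mu)$ a standard nonatomic probability space. We write $\A(G)$ for the Polish space of measure preserving actions of $G$ on $(X,\mu)$, with the weak topology. For $\al\in\A(G)$, the symbol $\al(g)$ denotes both a transformation and the operator $f\mapsto f\circ\al(g)^{-1}$. If $\pi$ is a unitary representation and $C\subset G$ is finite, we put $\pi(C)=|C|^{-1}\sum_{g\in C}\pi(g)$.

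\begin{defns}
\begin{enumerate}
\item A \emph{factor} of $\al$ is an invariant $\sig$-algebra. We identify it with its conditional expectation $P$ and give the set of factors the strong operator topology. The one point factor is denoted by $\Theta$, and all other factors are \emph{nontrivial}. If $N$ is a finite normal subgroup, then $\al(N)$ is the factor $X/N$.
\item Let $\la_P$ be the relative product of $\mu$ with itself over $P$. The action is \emph{relatively weakly mixing over $P$} if $\la_P$ is ergodic. If in addition $P\neq\Theta,I$, we call $P$ an \emph{RWM factor}. As in \cite{GTW}, an action is \emph{RWM} if it has an RWM factor.
\item By a \emph{class} we mean a finite conjugacy class of $G$. The union $\Delta$ of all classes is the FC-center of $G$. A unitary representation $\pi$ is \emph{rigid} if $\pi(C_k)\to I$ strongly for some sequence of distinct classes $C_k$.
\item The group $G$ is CR (\emph{centrally rigid}) if it has a rigid representation with finite kernel.
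\end{enumerate}
\end{defns}

Our main result is the following dichotomy.

\begin{thm}\label{main}
Let $G$ be a countably infinite amenable group.
\begin{enumerate}
\item If $G$ is CR, then the generic action is RWM, and so is each of its nontrivial factors. Moreover, if the finite group $N$ is the kernel of a rigid representation, then the generic action $\al$ has a continuous increasing path of factors $(P_t)_{0\le t\le1}$, from $\Theta$ to $\al(N)$, such that $\al$ is relatively weakly mixing over $P_t$ for every $t<1$.
\item If $G$ is not CR, then the nontrivial factors of the generic action are exactly the quotients $X/N$ by finite normal subgroups of $G$. In particular RWM is meager.
\end{enumerate}
\end{thm}

Every infinite nilpotent group is CR. A group which is torsion free or residually finite is CR if and only if $\Delta$ is infinite. In general an infinite FC-center is not enough (Example \ref{prufer}).

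It is shown in \cite[Section 3]{GTW} that the relatively weakly mixing factors of an ergodic transformation of finite positive entropy form a dense $G_\del$ set. The generic transformation has zero entropy, but the same conclusion holds for it.

\begin{thm}\label{dense}
Let $G$ be a countably infinite amenable group. The generic action $\al$ has the following properties.
\begin{enumerate}
\item Every nontrivial factor is either a quotient by a finite normal subgroup or a limit of RWM factors.
\item If $G$ has a faithful rigid representation then, for every nontrivial factor $\mathbf Y$ of $\al$ (including $\al$ itself), the RWM factors of $\mathbf Y$ form a dense $G_\del$ set in the space of all factors of $\mathbf Y$.
\item If $G$ has no faithful rigid representation, the RWM factors of $\al$ are not dense.
\end{enumerate}
\end{thm}

The positive statements extend to many nonamenable groups.

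\begin{thm}\label{nonam}
Let $G$ be a countable group with a central element $z$ such that the pair $(G,\langle z\rangle)$ does not have relative property (T). Then the conclusions of Theorem \ref{main}(1), with $N=\{e\}$, and of Theorem \ref{dense}(2) hold for $G$.
\end{thm}

This applies to $\Z\times H$ for every countable group $H$, to the braid groups, and to every group with the Haagerup property and a central element of infinite order. On the other hand, both halves of Theorem \ref{main} fail for general countable groups, and we do not have a classification in that generality.

The closest earlier work is the following.
\begin{enumerate}
\item[(i)] Schnurr \cite{S}, and Glasner and Weiss \cite{GW}, who also treat amenable groups, proved that a generic \emph{extension} is relatively weakly mixing. In these results the factor is given in advance.
\item[(ii)] Proper factors of the generic transformation were first found by Ageev \cite{A1}, and then by Stepin and Eremenko \cite{SE}. Melleray \cite{M} and Ageev \cite{A2} developed this line of work for abelian groups. These factors come from compact groups in the centralizer, and the proof in \cite{GTW} depends on their existence. Our proofs make no use of the centralizer.
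\item[(iii)] The method of points of local density goes back to King \cite{K1} and Dougherty, and was put in a general form by Melleray and Tsankov \cite{MT}. The idea of applying it to a space of pairs (action, factor) is taken from \cite{GTW}.
\item[(iv)] Ryzhikov \cite[Section 5, Problem 2]{R} asks whether every nontrivial factor of the generic transformation has a proper nontrivial factor. This much can also be deduced from Solecki's theorem \cite{So} that the closure of the powers of the generic transformation contains a dense union of tori. Theorem \ref{main} shows that one can always take the extension to be relatively weakly mixing.
\end{enumerate}

Section \ref{pre} contains preliminaries and examples. In Section \ref{chains} we show how to pass from generic chains of factors to generic actions, and in Section \ref{pos} we use this to prove the positive results. In Section \ref{join} we describe the self-joinings of a generic action. This is the tool with which, in Section \ref{neg}, we complete the proofs of Theorems \ref{main} and \ref{dense}. Section \ref{last} gives two nonamenable counterexamples.

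\section{Some general facts about factors and rigid representations}\label{pre}

Hilbert spaces are separable, and functions on $X$ are taken to be real unless we say otherwise. Let $\Mb$ be the compact convex set of Markov operators on $L_2(\mu)$, with the weak operator topology, and fix a compatible metric $\rho$ on it. An operator $M\in\Mb$ corresponds to the coupling $\la_M$ given by
$$\int f(x)h(x')\,d\la_M=\langle Mf,h\rangle .$$
The self-joinings of $\al$ correspond to the set $\Jb(\al)$ of Markov operators commuting with $\al$. The conditional expectations are the orthogonal projections in $\Mb$. They form a Polish space $\Pb$, on which the weak and strong topologies agree. Note that if $C$ is a class, then $\al(C)\in\Jb(\al)$, and $\al(C)$ commutes with every factor of $\al$.

By an \emph{approximation} of $\al\in\A(G)$ we mean a sequence of actions $\beta_n$ on standard nonatomic spaces $Z_n$, together with measure preserving maps $\phi_n:Z_n\to X$, such that for every $g$ we have $\phi_n\circ\beta_n(g)=\al(g)\circ\phi_n$ off a set whose measure tends to $0$. We write $U_nf=f\circ\phi_n$. A single extension of $\al$ is regarded as a constant approximation.

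\begin{lem}\label{approx}
Given an approximation of $\al$, the spaces $Z_n$ can be identified with $X$ so that $U_n\to I$ strongly. After this identification $\beta_n\to\al$ in $\A(G)$, and $B_n-U_n^*B_nU_n\to0$ weakly for every sequence of contractions $B_n$.
\end{lem}

\begin{proof}
Take a refining sequence of finite partitions $\xi_n$ which generates the $\sig$-algebra of $X$. Identify $Z_n$ with $X$ by an isomorphism taking $\phi_n^{-1}(A)$ to $A$ for every $A\in\xi_n$. Then $U_n$ is an isometry fixing all $\xi_n$-measurable functions, so $U_n\to I$. Since $\beta_n(g)U_n-U_n\al(g)\to0$ strongly, both assertions follow.
\end{proof}

\begin{lem}\label{facts}
Let $\al$ be an ergodic action.
\begin{enumerate}
\item Its RWM factors form a $G_\del$ set in the space of its factors.
\item If $P,Q$ are commuting factors and $\la_P$ is ergodic, then the system defined by $Q$ is relatively weakly mixing over $PQ$.
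\item If the factors $P_n$ decrease to $P$ and every $\la_{P_n}$ is ergodic, then $\la_P$ is ergodic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ergodic self-joinings are the extreme points of the compact metrizable convex set $\Jb(\al)$, and these form a $G_\del$ set.

(2) For $f,h$ in the range of $Q$ we have $\langle Pf,h\rangle=\langle PQf,h\rangle$. So the relative product in question is a factor of $\la_P$.

(3) We use the standard criterion: $\la_P$ is ergodic if and only if, for all bounded $f,h$ with $Pf=0$, the function $g\mapsto\|P(\al(g)f\cdot h)\|_2^2$ has mean zero. (This function is a matrix coefficient of $L_2(\la_P)$, so it has a unique invariant mean whether or not $G$ is amenable.) Now
$$\|P(\al(g)f\cdot h)\|_2^2\le2\|P_nf\|_2^2\|h\|_\infty^2+2\|P_n(\al(g)(f-P_nf)\cdot h)\|_2^2 .$$
The last term has mean zero, and $\|P_nf\|_2\to0$.
\end{proof}

For amenable groups we need two known results. The first is the \emph{conjugacy lemma}: the conjugates of any free ergodic action are dense in $\A(G)$ (see \cite{FW}). The second is the Rokhlin lemma of Ornstein and Weiss \cite[II.2, Theorem 5]{OW}, which we quote in the form of \cite[Lemma 3.4]{CJ}. A finite set $F\subset G$ is \emph{$(K,\eta)$-invariant} if $|KF\bigtriangleup F|<\eta|F|$. A \emph{castle} is a finite family of finite \emph{shapes} $S_j\subset G$ and measurable \emph{bases} $B_j$ such that the \emph{levels} $sB_j$, $s\in S_j$, are all disjoint.

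\begin{thm}\label{OW}
Let an amenable group act freely. Let $K$ be a finite subset of the group, $0<\eta<1/2$ and $(1-\eta)^n<\eta$. Then there are $(K,\eta)$-invariant sets $F_1,\dots,F_n$, and a castle of measure $>1-\eta$, such that every shape is a subset of some $F_i$ with more than $(1-\eta)|F_i|$ elements.
\end{thm}

We turn to rigid representations. If $g_k$ is uniformly distributed in $C_k$, the expectation of $\|\pi(g_k)\xi-\xi\|^2$ is $2\|\xi\|^2-2\operatorname{Re}\langle\pi(C_k)\xi,\xi\rangle$. Thus $\pi(C_k)\to I$ if and only if $\pi(g_k)\to I$ in probability in the unitary group. Consequently rigidity along a given sequence $(C_k)$ is preserved by tensor products, by countable direct sums, and by passing to the Koopman representation of the associated Gaussian action.

\begin{prop}\label{CR}
The group $G$ has a faithful rigid representation in each of the following cases.
\begin{enumerate}
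\item Some subgroup of finite index has infinite center.
\item $\Delta$ contains an element of infinite order.
\item $G$ is residually finite and $\Delta$ is infinite.
\end{enumerate}
Moreover, every infinite nilpotent group is CR.
\end{prop}

\begin{proof}
(1) Passing to the normal core, we may assume that the subgroup $H$ is normal. Its center $A$ is then an infinite normal subgroup of $G$ contained in $\Delta$. Let $\Xi$ be a countable $G$-invariant set of characters of $A$ which separates points. It embeds $A$ in the compact group $\mathbb T^\Xi$, so there are distinct $a_k\in A$ with $\chi(a_k)\to1$ for all $\chi\in\Xi$. We may assume that their classes $C_k$ are distinct. The representation $\pi$ induced from $\bigoplus_{\chi\in\Xi}\chi$ is faithful, and $\pi|_A$ is a direct sum of members of $\Xi$. Hence $\pi(a_k)\to I$. Averaging the conjugates over a transversal of $H$ gives $\pi(C_k)\to I$.

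(2) Apply (1) to the centralizer of that element.

(3) Let $G_k$ be normal subgroups of finite index decreasing to $\{e\}$. Each $\Delta\cap G_k$ is infinite, so we can choose distinct classes $C_k\subset G_k$. Take $\pi=\bigoplus_k\ell_2(G/G_k)$.

If $G$ is nilpotent, let $N$ be the last finite term of its upper central series. Then (1) applies to $G/N$. Every class of $G/N$ is the image of a class of $G$, and the uniform measure is mapped to the uniform measure. So $G$ has a rigid representation with kernel $N$.
\end{proof}

\begin{exa}\label{prufer}
Let $A=\Z[1/3]/\Z$ and $G=A\rtimes\Z$, where the generator of $\Z$ acts by multiplication by $2$. Since $A$ is divisible, elements outside $A$ have infinitely many conjugates. Since $2$ is a primitive root modulo every $3^n$, the classes are the sets $C_n$ of elements of $A$ of order $3^n$. Thus $\Delta=A$ is infinite. For $a\in A$ and large $n$ we have $a+C_n=C_n$, hence $\pi(a)\pi(C_n)=\pi(C_n)$. So every rigid representation is trivial on $A$, and $G$ is not CR. By Theorem \ref{main}, the nontrivial factors of its generic action form a single decreasing sequence $X/(3^{-n}\Z/\Z)$, $n\ge0$.
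\end{exa}

\begin{exa}
Let $G$ be a countably infinite extraspecial $2$-group with center $\{e,z\}$. The noncentral classes have the form $\{g,gz\}$, so $z$ lies in the kernel of every rigid representation. But $G/\{e,z\}$ is infinite abelian, so $G$ is CR. This is why the definition allows a finite kernel.
\end{exa}

\section{From generic chains of factors to generic actions}\label{chains}

In this section $G$ need not be amenable. Fix a finite normal subgroup $N$, and let $\D$ be the set of rationals in $(0,1)$. Let $\Lb_N$ consist of all pairs $(\al,(P_t)_{t\in\D})$ in which the $P_t$ are factors of $\al$ and
$$P_s\le P_t\le\al(N)\qquad(s<t).$$
This is a closed subset of $\A(G)\times\Pb^\D$. The projection $\pr:\Lb_N\to\A(G)$ is onto, since we may take $P_t=\Theta$ for all $t$.

Let $F_1,F_2,\dots$ enumerate the functions $\ch_A\otimes\ch_B$, where $A,B$ range over a countable dense subset of the measure algebra. For $t\in\D$ and $n\ge1$ we define two subsets of $\Lb_N$. The set $\Ucal(t,n)$ is given by the condition that $\rho(P_t,\al(C))<1/n$ for some class $C$. The set $\Vcal(t,n)$ is given by the condition that, for some $g\in G$ and all $a,b\le n$,
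$$\Big|\int F_a\circ(\al(g)\times\al(g))\cdot F_b\,d\la_{P_t}-\int F_a\,d\la_{P_t}\int F_b\,d\la_{P_t}\Big|<\frac1n .$$
Both sets are open. Membership in $\bigcap_n\Ucal(t,n)$ means that $P_t$ lies in the weak closure of the operators $\al(C)$. Membership in $\bigcap_n\Vcal(t,n)$ means that $\la_{P_t}$ is weakly mixing.

\begin{defn}
The subgroup $N$ is \emph{good} if all the sets $\Ucal(t,n)$ and $\Vcal(t,n)$ are dense in $\Lb_N$.
\end{defn}

\begin{lem}\label{cont}
For the generic point of $\Lb_N$, the chain extends to a continuous path $(P_t)_{0\le t\le1}$ with $P_0=\Theta$ and $P_1=\al(N)$.
\end{lem}

\begin{proof}
Put $P_0=\Theta$ and $P_1=\al(N)$. By monotonicity, the continuous extension exists if and only if, for each $f$ in a countable dense subset of $L_2(\mu)$ and each $n$, there is a rational subdivision $0=u_0<\dots<u_k=1$ with $\|(P_{u_{i+1}}-P_{u_i})f\|<1/n$ for all $i$. This is a $G_\del$ condition.

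For density, take a point of $\Lb_N$ and rationals $0=t_0<t_1<\dots<t_{m+1}=1$. Let $G$ act on $X\times[0,1]$, trivially in the second coordinate, and set $Q_{t_i}=P_{t_i}\otimes I$ for $i\ge1$. For $t=t_i+r(t_{i+1}-t_i)$ with $0<r<1$, define the factor $Q_t$ as follows. On $X\times[0,r]$ its $\sig$-algebra agrees with that of $Q_{t_{i+1}}$. On $X\times(r,1]$ it agrees with that of $Q_{t_i}$ if $i\ge1$, and is trivial if $i=0$. This gives a continuous increasing path from $\Theta$ to $\al(N)\otimes I$. By Lemma \ref{approx} there are isomorphic copies of it in which the actions tend to $\al$ and the factors with index $t_i$ tend to $P_{t_i}$. A basic neighborhood in $\Lb_N$ involves only finitely many indices, so we are done.
\end{proof}

The next lemma takes the place of the theorems on centralizers used in \cite{GTW}. Its point is that a self-joining $A$ of an action $\beta$ is itself an extension of $\beta$ through one coordinate, and the other coordinate is then a factor whose compression to $L_2(\mu)$ is $A^*A$. A different result which derives local density from a weak closure hypothesis is \cite[Theorem 4.1]{A2}.

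\begin{lem}\label{local}
Let $(\al,(P_t))\in\bigcap_{t,n}\Ucal(t,n)$, and let $\Ocal$ be a neighborhood of this point in $\Lb_N$. Then $\overline{\pr(\Ocal)}$ is a neighborhood of $\al$.
\end{lem}

\begin{proof}
We may assume that $\Ocal$ consists of the points $(\beta,(Q_t))$ with $\beta\in O$ and $Q_{t_i}\in W_i$ for $1\le i\le m$, where $t_1<\dots<t_m$ and the sets $O\subset\A(G)$, $W_i\subset\Mb$ are open.

Call a probability measure $p$ on $G$ \emph{central} if it is finitely supported and conjugation invariant, and write $\beta(p)=\sum_gp(g)\beta(g)$. Given central measures $p_1,\dots,p_m$, put
$$A_i(\beta)=\beta(p_i)\beta(p_{i+1})\cdots\beta(p_m).$$
The weak and strong closures of a convex set of operators coincide, so each $P_{t_i}$ is a strong limit of operators $\al(p_i)$ with $p_i$ central. Since $P_{t_m}\le\al(N)$, we may replace $p_m$ by its convolution with the uniform measure on $N$. Along these approximations $A_i(\al)\to P_{t_i}\cdots P_{t_m}=P_{t_i}$ strongly, so $A_i(\al)^*A_i(\al)\to P_{t_i}$ weakly. We can therefore fix the $p_i$ so that
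$$O'=\{\beta\in O: A_i(\beta)^*A_i(\beta)\in W_i\ \text{for all }i\}$$
is an open neighborhood of $\al$, and so that the range of every $A_i(\beta)$ consists of $N$-invariant functions.

Let $\beta\in O'$. Choose independently $x_1\in X$ with law $\mu$ and $g_i\in G$ with law $p_i$, and put $x_{i+1}=\beta(g_i)^{-1}x_i$. As the $p_i$ are central, the law of $(x_1,\dots,x_{m+1})$ is invariant under the diagonal action. We regard this system as an extension of $\beta$ through the last coordinate, so $Uf=f(x_{m+1})$. Let $Q_i$ be the factor generated by the functions $h(x_j)$, where $j\le i$ and $h$ is $N$-invariant. These factors increase with $i$, and $N$ acts trivially on them. We have
$$\mathbb E\big(f(x_{m+1})\mid x_1,\dots,x_i\big)=(A_i(\beta)f)(x_i).$$
The right hand side is measurable with respect to the factor $Q_i$, so it equals $Q_iUf$. Hence
$$U^*Q_iU=(Q_iU)^*(Q_iU)=A_i(\beta)^*A_i(\beta)\in W_i .$$
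Extend $Q_1\le\dots\le Q_m$ to a chain indexed by $\D$, as a step function with value $Q_i$ at $t_i$. Lemma \ref{approx} gives isomorphic copies $(\beta_n,(Q^n_t))\in\Lb_N$ with $\beta_n\to\beta$ and $Q^n_{t_i}\to U^*Q_iU$ weakly. For large $n$ these copies belong to $\Ocal$. Thus $O'\subset\overline{\pr(\Ocal)}$.
\end{proof}

\begin{thm}\label{transfer}
If $N$ is good, the generic action $\al$ has the following properties.
\begin{enumerate}
\item There is a continuous increasing path of factors $(P_t)_{0\le t\le1}$ from $\Theta$ to $\al(N)$, with $\la_{P_t}$ ergodic for every $t<1$.
\item For every nontrivial factor $Q$, every factor $R\le\al(N)Q$ is a limit of RWM factors of the system defined by $Q$. In particular this system is RWM.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Lb^0\subset\Lb_N$ be the dense $G_\del$ set of points which lie in all the sets $\Ucal(t,n)$ and $\Vcal(t,n)$ and satisfy the conclusion of Lemma \ref{cont}. By Lemma \ref{local}, the image under $\pr$ of a nonempty open set is somewhere dense. Hence preimages of closed nowhere dense sets are nowhere dense, and preimages of meager sets are meager.

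We claim that for the generic $\al$ the set $\Lb^0\cap\pr^{-1}(\al)$ is dense in $\pr^{-1}(\al)$. This is a case of the Kuratowski--Ulam theorem of \cite[Appendix A]{MT}, and we include the short argument. Let $\Ocal\subset\Lb_N$ be open. The set $\pr(\Ocal\cap\Lb^0)$ is analytic, so it differs from an open set $O$ by a meager set. The open set $\Ocal\setminus\pr^{-1}(\overline O)$ meets $\Lb^0$ in a meager set and is therefore empty. So $\pr(\Ocal)\subset\overline O$, and $\pr(\Ocal)\setminus\pr(\Ocal\cap\Lb^0)$ is meager. Letting $\Ocal$ run over a countable base proves the claim. Fix such an $\al$.

(1) The fiber $\pr^{-1}(\al)$ is not empty, so it contains a point of $\Lb^0$. This point gives a continuous path with $\la_{P_t}$ ergodic for $t\in\D$, and hence for all $t\in[0,1)$ by Lemma \ref{facts}(3). In particular $\al$ is weakly mixing. Each $P_t$ lies in the weak closure of the operators $\al(C)$, so it commutes with every factor of $\al$.

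(2) Suppose first that $R\ne\Theta,Q$. The constant chain with value $R$ belongs to the fiber, so it is a limit of points of $\Lb^0$ in the fiber. Thus there are factors $R_n\to R$ which commute with $Q$ and have $\la_{R_n}$ ergodic. Then $R_nQ\to R$, and by Lemma \ref{facts}(2) the $R_nQ$ are, for large $n$, RWM factors of the system defined by $Q$.

That system is nontrivial and weakly mixing, so it is nonatomic, and therefore $\al(N)Q\neq\Theta$. The set $\{P_tQ:0\le t\le1\}$ is connected, contains $\Theta$ and $\al(N)Q$, and consists of factors $\le\al(N)Q$. Hence $\Theta$ and $\al(N)Q$ are both limits of factors of the kind already treated. This covers the remaining cases, since $R=Q$ is possible only when $\al(N)Q=Q$.
\end{proof}

\section{RWM is generic for centrally rigid groups}\label{pos}

In view of Theorem \ref{transfer} and Lemma \ref{facts}(1), the next result proves Theorems \ref{main}(1) and \ref{dense}(2).

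\begin{thm}\label{goodam}
If $G$ is amenable and the finite group $N$ is the kernel of a rigid representation, then $N$ is good.
\end{thm}

\begin{proof}
Fix $(\al,(P_u))\in\Lb_N$ and $t\in\D$. We construct an approximation of this point by a relative version of coinduction. It depends on a free action of $G/N$ on a standard space $Y$ and on a choice of $R\in\{\Theta,P_t\}$. Let
$$W=\{x:G\to X\ :\ x(gn)=\al(n)^{-1}x(g)\ \text{for all }g\in G,\ n\in N\},$$
with the action $(gx)(g')=x(g^{-1}g')$. Give $W$ the measure for which the values of $x$ on a transversal of $N$ have law $\mu$ and are relatively independent over $R$. Since $N$ acts trivially on the factor $R$, it preserves the conditional measures over $R$. So the measure on $W$ does not depend on the transversal, and it is $G$-invariant.

Let $\beta$ be the product action on $Z=Y\times W$. Let $Q_u$ be the factor generated by $Y$ and by the functions $f(x(g))$ with $g\in G$ and $P_uf=f$. These factors increase with $u$, and $N$ acts trivially on them.

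Theorem \ref{OW} gives measurable maps $s_n:Y\to G/N$ such that, for each $g$, we have $s_n(gy)=gs_n(y)$ off a set of measure tending to $0$: take castles with more and more invariant shapes, and let $s_n=s$ on a level $sB_j$. Put
$$\phi_n(y,x)=\al(s)x(s),\qquad s\in s_n(y).$$
This does not depend on the choice of $s$ in the coset, and $\phi_n$ is measure preserving. Whenever $s_n(gy)=gs_n(y)$,
$$\phi_n(gy,gx)=\al(gs)x(s)=\al(g)\phi_n(y,x).$$
So we have an approximation of $\al$. Moreover $Q_u$ sends $f(x(s))$ to $(P_uf)(x(s))$. For $P_u\ge R$ this follows from relative independence, and for $P_u\le R$ it holds because all the $x(g)$ have the same image in the factor $P_u$. Since $s_n$ depends only on $y$, we get $Q_uU_n=U_nP_u$. By Lemma \ref{approx}, the point $(\al,(P_u))$ is a limit of isomorphic copies of $(\beta,(Q_u))$. It remains to choose $Y$ and $R$.

Let $E_R$ be the conditional expectation on $W$ with respect to the common image of the coordinates in the factor $R$. This image is $G$-invariant. If $F,F'\in L_2(W)$ depend on finitely many coordinates, then by relative independence
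\begin{equation}\label{mix}
\langle gF,F'\rangle=\langle E_RF,F'\rangle\quad\text{for all but finitely many }g\in G .
\end{equation}

First take $R=P_t$. Let $\pi$ have kernel $N$ and be rigid along $(C_k)$. Its Gaussian action is a faithful action of $G/N$, so the product $Y$ of countably many copies is free. The Koopman representation of $Y$ is rigid along $(C_k)$. The classes $C_k$ are disjoint, so (\ref{mix}) shows that $\beta(C_k)\to I\otimes E_R=Q_t$ weakly. Hence $\bigcap_n\Ucal(t,n)$ is dense.

Next take $R=\Theta$, and let $Y$ be a Bernoulli shift over $G/N$. The relative product of $Z$ over $Q_t$ is $Y\times W'$, where $W'$ is built from $(X\times X,\la_{P_t})$ just as $W$ was built from $(X,\mu)$. By (\ref{mix}) the action on $W'$ is mixing, and hence so is the action on $Y\times W'$. Thus $\bigcap_n\Vcal(t,n)$ is dense.
\end{proof}

In the same way, Theorem \ref{nonam} follows from the next result. We use Gaussian actions to produce almost invariant sets as in Connes and Weiss \cite{CW}. The hypothesis also appears in Kida's work on stable actions \cite{Ki}.

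\begin{thm}
Suppose that $z$ is central in $G$, and that some unitary representation $\pi$ of $G$ has almost invariant vectors but no nonzero $z$-invariant vector. Then $\{e\}$ is good.
\end{thm}

\begin{proof}
We first show that for every finite $K\subset G$ and $\ep>0$ there are an action of $G$ on a space $Y$, a power $\gamma$ of $z$, and a measurable $j:Y\to\Z$ such that
\begin{equation}\label{tower}
j(gy)=j(y)\quad(g\in K),\qquad j(\gamma y)=j(y)+1
\end{equation}
off a set of measure $<\ep$.

Decompose $\pi$ as a direct integral of representations $\pi_\theta$, $0<|\theta|\le1/2$, in which $z$ acts as the scalar whose argument is $\theta$ full turns. Given $\del>0$, there is a unit vector $\xi$ with $\sum_{g\in K\cup\{z\}}\|\pi(g)\xi-\xi\|^2<\del^2$. Then some $\pi_\theta$ has a unit vector satisfying the same inequality, and necessarily $0<|\theta|<\del$. In the complex Gaussian action $Y$ of $\pi_\theta$ this vector becomes a standard complex Gaussian variable. Let $u(y)\in[0,1)$ be its argument, measured in full turns. Then $u$ is uniformly distributed and $u(zy)=u(y)-\theta$ modulo $1$. For $g\in K$, the difference $u(gy)-u(y)$ tends to $0$ modulo $1$ in distribution as $\del\to0$. Fix an integer $k>2/\ep$, choose $q\in\Z$ with $|q\theta+1/k|<\del$, and put $\gamma=z^q$ and $j=\lfloor ku\rfloor$. For small $\del$ we obtain (\ref{tower}).

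Now fix $(\al,(P_s))\in\Lb_{\{e\}}$, $t\in\D$ and $R\in\{\Theta,P_t\}$. Let $\beta$ be the diagonal action on $Y\times X^\Z$, where the coordinates $x_i$ are relatively independent over $R$. Let $Q_s$ be generated by $Y$ and by the functions $f(x_i)$ with $P_sf=f$. Put
$$\phi(y,x)=\al(\gamma^{-j(y)})\,x_{j(y)} .$$
As $K\uparrow G$ and $\ep\to0$ these maps form an approximation of $\al$, because $\gamma$ is central. As before $Q_sU=UP_s$, so the copies given by Lemma \ref{approx} converge to $(\al,(P_s))$. By (\ref{tower}), off a set of measure $<\ep$,
$$\big(\phi,\ \phi\circ\beta(\gamma)\big)=\big(\al(\gamma^{-j})x_j,\ \al(\gamma^{-j})x_{j+1}\big),\qquad j=j(y).$$
The pair on the right has law $\la_R$.

For $R=P_t$ it follows that, in the copies, both $\beta(\gamma)$ and $Q_t$ tend weakly to $P_t$. Since $\{\gamma\}$ is a class, the copies eventually lie in any given $\Ucal(t,n)$.

For $R=\Theta$ the relative product over $Q_t$ is $Y\times(X\times X,\la_{P_t})^\Z$. The same computation in this system shows that the joint law of $\phi\times\phi$ and its translate by $\gamma$ is within $\ep$ of $\la_{P_t}\times\la_{P_t}$. In the copies $U\to I$ strongly, so the norm of $F_a\circ(\phi\times\phi)-F_a$ in $L_2(\la_{Q_t})$ tends to $0$. Hence the copies eventually lie in any given $\Vcal(t,n)$.
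\end{proof}

\section{The self-joinings of a generic action come from finite classes}\label{join}

In this section and the next $G$ is amenable. Let $\Cb(\al)\subset\Jb(\al)$ be the closed convex hull of $\Theta$ and of the operators $\al(C)$, where $C$ runs over the classes.

\begin{thm}\label{joinings}
For the generic action, $\Jb(\al)=\Cb(\al)$.
\end{thm}

For $G=\Z$ this is contained in King's work on flat stacks \cite{K2}; see also \cite{CE}. We prove it by coloring the levels of a castle at random. Random colorings were used to imitate a Bernoulli shift by Ab\'ert and Weiss \cite{AW}. Here we need to control all self-joinings of the colored system at once.

Let $\sig$ be the Bernoulli shift on $\Omega=\{\pm1\}^G$ with the uniform measure, so that $(\sig(g)\omega)(k)=\omega(kg)$. For finite $A\subset G$ put $\chi_A(\omega)=\prod_{k\in A}\omega(k)$. These functions form an orthonormal basis, and $\sig(g)\chi_A=\chi_{Ag^{-1}}$.

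\begin{prop}\label{color}
Let $K\ni e$ be finite and $0<\ep<1$. There are an action of $G$ on a standard nonatomic space $(Z,\nu)$ and an equivariant measurable map $\omega:Z\to\Omega$ with the following property. For every self-joining $\la$ of $Z$ there is $M\in\Cb(\sig)$ such that
\begin{equation}\label{goal}
\Big|\int\chi_A(\omega(z))\,\chi_{A'}(\omega(z'))\,d\la(z,z')-\langle M\chi_A,\chi_{A'}\rangle\Big|\le6\ep
\end{equation}
for all $A,A'\subset K$.
\end{prop}

\begin{proof}
Let $E$ be the union of the classes which meet $K^{-1}K$. It is finite, symmetric and conjugation invariant, and it contains $e$. Put
$$K_\infty=K^{-1}K\setminus\Delta,\qquad\del=\frac{\ep^2}{2|K|^4},\qquad\kappa=\frac{\ep^3}{8|K|^3}.$$

\emph{Step 1: the castle.} We find an action on $(Z,\nu)$ and a castle $(S_j,B_j)_{j\in J}$ with the following properties.
\begin{enumerate}
\item[(a)] The castle has measure $\ge1-\del$, and $S_j^\circ=\{s\in S_j:KEs\subset S_j\}$ has at least $(1-\del)|S_j|$ elements.
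\item[(b)] For $c\in E$ and $s$ uniform in $S_j$, the law of $scs^{-1}$ is within $\del$ in total variation of the uniform measure on the class of $c$.
\item[(c)] For $d\in K_\infty$, the map $s\mapsto s^{-1}ds$ takes no value more than $\del|S_j|$ times on $S_j$.
\item[(d)] $\nu(B_j\cap gB_j)\le\del\,\nu(B_j)$ for all $g\ne e$.
\item[(e)] $2\cdot4^{|K|}\sum_j|S_j|\exp(-\kappa|S_j|)<\ep$.
\end{enumerate}

The conditions on shapes in (a)--(c) hold for all sufficiently invariant sets $S$. For (b), the map $s\mapsto scs^{-1}$ is equivariant and the class is a finite transitive $G$-set. For (c), the fibers of the map are the cosets $Hg$ of the centralizer $H$ of $d$, which has infinite index. Choose $g_1,\dots,g_r$ in distinct left cosets of $H$, with $r>2/\del$. The sets $g_i(S\cap Hg)$ are disjoint and lie in $\bigcup_ig_iS$, which has at most $2|S|$ elements if $S$ is sufficiently invariant. So $|S\cap Hg|\le\del|S|$ for all $g$.

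Fix an integer $\ell>1/\del$ and apply Theorem \ref{OW} to any free action $Z_0$. Choose $\eta<\del$ small and a finite set $K'\ni e$ large, so that every subset of proportion $>1-\eta$ of a $(K',\eta)$-invariant set is sufficiently invariant in the above sense. We also take $\eta$ so small that any finite set $F$ has at most $\exp(\kappa|F|/4)$ subsets of proportion $>1-\eta$. Merge towers with the same shape. The sum of $|S|\exp(-\kappa|S|)$ over the towers is then at most
$$\sum_{i=1}^n|F_i|\exp(-\kappa|F_i|/4).$$
Here $n$ depends only on $\eta$, and $|F_i|\ge|K'|/2$. By enlarging $K'$ we make this sum as small as we wish.

Finally let $Z$ be the product of $Z_0$ and the uniform Bernoulli shift on $\{1,\dots,\ell\}^G$, and split each base into $\ell$ bases according to the coordinate at $e$. This gives (d), preserves (a)--(c), and multiplies the above sum by $\ell$. So (e) can be achieved as well.

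\emph{Step 2: the coloring.} Let $V=\{(j,s):j\in J,\ s\in S_j\}\cup\{*\}$. Define $v:Z\to V$ by $v=(j,s)$ on $sB_j$ and $v=*$ off the castle. Let $(w(a))_{a\in V}$ be independent uniform signs, and put
$$\omega(z)(k)=w(v(kz)).$$
This map is equivariant. For $A,A'\subset K$ with $A'\ne\emptyset$, and for $j\in J$ and $z\in Z$, set
\begin{align*}
D_j(z)&=\frac1{|S_j|}\sum_{s\in S_j^\circ}\ \prod_{k\in A}w(v(ksz))\prod_{k\in A'}w(j,ks),\\
r_j(z)&=\sum_{d\in K_\infty}r_{j,d}(z),\qquad r_{j,d}(z)=\frac1{|S_j|}\sum_{s\in S_j}\ch_{B_j}(s^{-1}dsz).
\end{align*}
The sets $cB_j$, $c\in E$, are disjoint, because for $s\in S_j^\circ$ the sets $scB_j=(scs^{-1})sB_j$ are distinct levels. If $z\in cB_j$ with $c\in E$, let $M_j(z)=\sig(C)$, where $C$ is the class of $c^{-1}$. If $z\notin EB_j$, let $M_j(z)=\Theta$. We claim that, for fixed $j,z,A,A'$, the inequality
\begin{equation}\label{conc}
\big|D_j(z)-\langle M_j(z)\chi_A,\chi_{A'}\rangle\big|\le2\ep+r_j(z)
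\end{equation}
fails with probability at most $2\exp(-\kappa|S_j|)$.

We use the bounded differences inequality \cite{McD}: if a function of independent variables changes by at most $c_a$ when the variable $a$ is changed, then it deviates from its mean by more than $\ep$ with probability at most $2\exp(-2\ep^2/\sum_ac_a^2)$. The expression for $D_j(z)$ contains at most $2|K||S_j|$ occurrences of signs. Suppose we condition on some of the signs, and each remaining sign occurs at most $2|K|^2/\ep$ times. Then
$$\sum_ac_a^2\le\frac4{|S_j|^2}\cdot\frac{2|K|^2}{\ep}\cdot2|K||S_j|=\frac{16|K|^3}{\ep|S_j|}.$$
So $D_j(z)$ is within $\ep$ of its conditional mean, except with probability at most $2\exp(-\kappa|S_j|)$.

Suppose first that $z\in cB_j$ with $c\in E$. For $s\in S_j^\circ$ and $k\in K$ we have $v(ksz)=(j,ksc)$. Thus every sign occurs at most $2|K|$ times, and no conditioning is needed. The term indexed by $s$ has mean $1$ if $A\,scs^{-1}=A'$, and mean $0$ otherwise. By (a) and (b), the mean of $D_j(z)$ is within $2\del\le\ep$ of the proportion of conjugates $g$ of $c$ with $Ag=A'$. This proportion is $\langle M_j(z)\chi_A,\chi_{A'}\rangle$, and the claim follows.

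Now suppose that $z\notin EB_j$, so that $\langle M_j(z)\chi_A,\chi_{A'}\rangle=0$. Call $a\in V$ \emph{heavy} if $v(ksz)=a$ for more than $|K|^2/\ep$ pairs $(k,s)\in K\times S_j$. Condition on the heavy signs. Each remaining sign occurs at most $|K|^2/\ep+|K|\le2|K|^2/\ep$ times. We discard two kinds of indices $s\in S_j^\circ$.

The first kind are those for which $(j,ks)$ is heavy for some $k\in K$. There are at most $\ep|S_j|/|K|$ heavy elements, hence at most $\ep|S_j|$ such indices.

The second kind are those for which $v(ksz)=(j,k's)$ for some $k,k'\in K$. In that case $s^{-1}dsz\in B_j$, where $d=k'^{-1}k$. If $d$ were in $\Delta$ we would have $z\in EB_j$. So $d\in K_\infty$, and there are at most $r_j(z)|S_j|$ such indices.

For any other $s$, pick $k\in A'$. The sign $w(j,ks)$ has not been conditioned on, and it occurs exactly once in the term indexed by $s$. So this term has conditional mean $0$. The conditional mean of $D_j(z)$ is therefore at most $\ep+r_j(z)$ in absolute value, and the claim is proved.

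Let $Z_j$ be the set of $z$ at which (\ref{conc}) fails for some pair $A,A'$. By the claim, Fubini's theorem and (e), we can fix the signs $w$ so that
\begin{equation}\label{bad}
\sum_j|S_j|\,\nu(Z_j)<\ep .
\end{equation}
This choice does not involve any joining.

\emph{Step 3: the joinings.} Let $\la$ be a self-joining of $Z$. Define a measure $\Lambda$ on $J\times Z$ by
$$\Lambda(\{j\}\times T)=|S_j|\,\la(T\times B_j).$$
Its total mass $m$ is at most $1$. Since $\la(Z_j\times B_j)\le\nu(Z_j)$, (\ref{bad}) gives $\Lambda\{(j,z):z\in Z_j\}<\ep$. Put
$$M=\int M_j(z)\,d\Lambda+(1-m)\Theta\in\Cb(\sig).$$
Expanding the square and using (c) and (d), we get $\|r_{j,d}\|_2^2\le2\del\,\nu(B_j)$. By the Cauchy--Schwarz inequality in $L_2(\la)$,
$$\int r_j(z)\,d\Lambda\le\sum_j\sum_{d\in K_\infty}|S_j|\,\|r_{j,d}\|_2\,\nu(B_j)^{1/2}\le|K|^2\sqrt{2\del}=\ep .$$

Let $A'\neq\emptyset$. Split the integral in (\ref{goal}) according to the level which contains $z'$. By the invariance of $\la$, the levels $sB_j$ with $s\in S_j^\circ$ contribute exactly $\int D_j(z)\,d\Lambda$. By (a), the rest contributes at most $2\del\le\ep$ in absolute value. Using (\ref{conc}) off $Z_j$, and the trivial bound $2$ on $Z_j$, we find
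$$\Big|\int D_j(z)\,d\Lambda-\langle M\chi_A,\chi_{A'}\rangle\Big|\le2\ep+\ep+2\ep .$$
This proves (\ref{goal}) when $A'\ne\emptyset$. The case $(A,\emptyset)$ is the same as the case $(\emptyset,A)$, because the two marginals of $\la$ agree and $M$ is Markov. The case $A=A'=\emptyset$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joinings}]
For $\eta>0$ let $O_\eta$ be the set of $\al$ such that $\rho(M,\Cb(\al))<\eta$ for every $M\in\Jb(\al)$. It suffices to show that $O_\eta$ is open and dense. Observe that if $\al_n\to\al$, then $\rho(M,\Cb(\al_n))\to0$ for every $M\in\Cb(\al)$. Indeed this is clear for finite convex combinations, and these are dense in $\Cb(\al)$.

Suppose $\al_n\to\al$ and $\al_n\notin O_\eta$. Choose $M_n\in\Jb(\al_n)$ with $\rho(M_n,\Cb(\al_n))\ge\eta$. Any limit point $M$ of this sequence lies in $\Jb(\al)$, and by the observation $\rho(M,\Cb(\al))\ge\eta$. Thus $O_\eta$ is open.

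By the conjugacy lemma, it remains to show that every action isomorphic to $\sig$ lies in the closure of $O_\eta$. We identify $X$ with $\Omega$ by such an isomorphism. Apply Proposition \ref{color} with $K_n\uparrow G$ and $\ep_n=2^{-|K_n|}/n$, obtaining actions $\beta_n$ and maps $\omega_n$. By (\ref{goal}) with $A=\emptyset$ and Fourier inversion, the law of $\omega_n|_{K_n}$ is within $6/n$ of the uniform one. So we can identify the space of $\beta_n$ with $\Omega$ by an isomorphism whose $K_n$-coordinates agree with those of $\omega_n$ off a set of measure at most $6/n$. Then $\chi_A\circ\omega_n\to\chi_A$ in $L_2$ for every finite $A$. Since $\omega_n$ is equivariant, $\beta_n\to\sig$. By (\ref{goal}), every limit point of a sequence $M_n\in\Jb(\beta_n)$ lies in the compact set $\Cb(\sig)$. The argument of the preceding paragraph now shows that $\beta_n\in O_\eta$ for all large $n$.
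\end{proof}

\section{Without central rigidity the generic action has only the obvious factors}\label{neg}

For a factor $P$ of $\al$ let $N_P=\{g\in\Delta:\al(g)P=P\}$. This is a normal subgroup of $G$.

\begin{lem}\label{alt}
Suppose $\Jb(\al)=\Cb(\al)$, and let $P$ be a nontrivial factor of $\al$. Then either the Koopman representation of this factor is rigid, or $N_P$ is finite and $P=\al(N_P)$.
\end{lem}

\begin{proof}
Assume that the representation is not rigid. Then $N_P$ is finite, since otherwise it would contain infinitely many classes.

As $P\in\Cb(\al)$, we can write $P=\int M\,dm(M)$, where $m$ is a probability measure on the compact set $\{\Theta\}\cup\overline{\{\al(C):C\text{ a class}\}}$. For $f$ in the range of $P$ we have $\int\langle Mf,f\rangle\,dm=\|f\|^2$, so $Mf=f$ for almost every $M$. By separability, $MP=P$ for almost every $M$.

Such an $M$ is not $\Theta$, because $P$ is nontrivial. Nor is it a weak limit of operators $\al(C_k)$ with distinct $C_k$, for then $\al(C_k)f\to f$ in norm for all $f$ in the range of $P$. So $M=\al(C)$ for a class $C$, and strict convexity gives $C\subset N_P$. Hence $M\al(N_P)=\al(N_P)$ almost surely, and integrating we get $\al(N_P)\le P$. The reverse inequality holds by the definition of $N_P$.
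\end{proof}

We have to exclude rigid factors whose kernel is infinite, and there may be uncountably many possible kernels. We deal with this by compactness. Let $\Ncal$ be the countable set of finite normal subgroups of $G$ which are kernels of rigid representations. Let $\Kcal$ be the closure in $\{0,1\}^\Delta$ of the set
$$\{\Delta\cap\ker\pi:\ \pi\text{ a rigid representation of }G\}.$$
The members of $\Kcal$ are normal subgroups of $G$.

\begin{lem}\label{kernel}
Every finite member of $\Kcal$ contains a member of $\Ncal$.
\end{lem}

\begin{proof}
If $\Delta$ has an element of infinite order, then $\{e\}\in\Ncal$ by Proposition \ref{CR}. So assume that $\Delta$ is a torsion group. By Dietzmann's lemma, every finite subset of $\Delta$ then lies in a finite normal subgroup of $G$. Let $N\in\Kcal$ be finite. We show that $N\in\Ncal$.

Let $\Phi$ be the compact metrizable space of positive definite functions on $\Delta$ which equal $1$ on $N$. Enumerate the classes. Let $\Phi_n$ be the open set of $\varphi\in\Phi$ such that $\operatorname{Re}\varphi$ has average $>1-1/n$ over some class other than the first $n$. We claim that $\Phi_n$ is dense.

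Let $\varphi\in\Phi$, and let $L\supset N$ be a finite normal subgroup. Since $N\in\Kcal$, there is a rigid $\pi$ with $L\cap\ker\pi=N$. Let $\tau$ be the sum of countably many copies of $\bigoplus_{i\ge0}\pi^{\otimes i}$. It is rigid and trivial on $N$. By Burnside's theorem on tensor powers of a faithful representation of a finite group, $\tau|_L$ contains every finite dimensional representation of $L/N$. So there is a unit vector $\xi$ with $\langle\tau(g)\xi,\xi\rangle=\varphi(g)$ for $g\in L$. This matrix coefficient belongs to $\Phi_n$, which proves the claim.

For $g\in\Delta\setminus N$ the open set $\{\varphi:\varphi(g)\ne1\}$ is also dense, as we see by taking convex combinations with $\ch_N$. By Baire's theorem some $\varphi$ lies in all these open sets. Extend it by $0$ to a positive definite function on $G$, and let $(\pi',\xi')$ be the associated cyclic representation. Its kernel is $N$. There are distinct classes $C_k$ with $\pi'(C_k)\xi'\to\xi'$. The contractions $\pi'(C_k)$ commute with $\pi'(G)$ and $\xi'$ is cyclic, so $\pi'(C_k)\to I$.
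\end{proof}

\begin{prop}\label{struct}
For the generic action $\al$, every nontrivial factor $P$ satisfies at least one of the following.
\begin{enumerate}
\item $P=\al(N)$ for a finite normal subgroup $N$.
\item $N_P\in\Kcal$, and $P\le\al(N)$ for some $N\in\Ncal$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Kcal'$ be the set of members of $\Kcal$ which contain no member of $\Ncal$. It is compact, and by Lemma \ref{kernel} it consists of infinite groups. For $f\in L_2(\mu)$ of mean zero and $n\ge1$, consider the set of $\al$ such that every $H\in\Kcal'$ contains an element $g$ with $|\langle\al(g)f,f\rangle|<1/n$. This set is open, by the compactness of $\Kcal'$. It contains all mixing actions, so it is dense by the conjugacy lemma. Intersecting over $n$ and over a countable dense set of $f$, we see that for the generic $\al$ \emph{every} $H\in\Kcal'$ acts ergodically.

Take such an $\al$ which also satisfies $\Jb(\al)=\Cb(\al)$. If (1) fails, then $N_P\in\Kcal$ by Lemma \ref{alt}. The group $N_P$ acts trivially on a nontrivial factor, so it is not ergodic. Hence $N_P\notin\Kcal'$. Thus $N_P$ contains some $N\in\Ncal$, and $P\le\al(N)$.
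\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $G$ is not CR, then $\Ncal$ is empty and only the first alternative of Proposition \ref{struct} occurs. Conversely, every $\al(N)$ is a nontrivial factor, since $\mu$ is nonatomic. The measure $\la_{\al(N)}$ gives mass at least $1/|N|$ to the diagonal, so it can be ergodic only when $\al(N)=I$. Thus $\al(N)$ is never an RWM factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}(1) and (3)]
The set $\Ncal$ is countable, and its members are good by Theorem \ref{goodam}. So the generic $\al$ satisfies the conclusion of Proposition \ref{struct}, and that of Theorem \ref{transfer} for every $N\in\Ncal$. Part (1) follows by taking $Q=I$ in Theorem \ref{transfer}(2).

The generic $\al$ is also free \cite{GK}. Suppose that RWM factors $P_n$ of such an $\al$ converge to $I$. They are not of the form $\al(N)$, so $N_{P_n}\in\Kcal$. By freeness, each $g\ne e$ belongs to only finitely many of the $N_{P_n}$. Hence $\{e\}\in\Kcal$, and Lemma \ref{kernel} shows that $G$ has a faithful rigid representation. This proves (3).
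\end{proof}

\section{Amenability cannot be omitted}\label{last}

Let $H$ be a subgroup of a countable group $G$, and suppose that $H$ has property (T). Then the set of actions of $G$ in which $H$ is not ergodic is open. It is also dense, by Lemma \ref{approx} applied to $X\times[0,1]$ with the trivial action in the second coordinate.

\begin{exa}
There are groups with property (T) and infinite center \cite[Section 1.7]{BHV}. Such a group is CR by Proposition \ref{CR}. Its generic action is not ergodic, hence not RWM.
\end{exa}

\begin{exa}
Let $H$ be an infinite simple group with property (T) (see \cite{CR}), and let $G$ be the product of $H$ and the free group on two generators. Then $\Delta=\{e\}$, so $G$ is not CR. The generic action of $G$ is free \cite{GK}, and it is ergodic because $G$ does not have property (T) \cite{KP}. By the remark above, the factor $P$ of $H$-invariant sets differs from both $\Theta$ and $I$.

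Finitely generated linear groups are residually finite, so $H$ has no nontrivial finite dimensional unitary representation. The ergodic components of $H$ are therefore weakly mixing. It follows that every $H$-invariant function in $L_2(\la_P)$ comes from the factor $P$, and so every $G$-invariant function is constant. Thus the generic action of $G$ is RWM.
\end{exa}

Both examples rely on property (T). Together with Theorem \ref{nonam}, this suggests the following question.

\begin{prob}
Does Theorem \ref{main} hold for every countably infinite group with the Haagerup property?
\end{prob}

\end{document}
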